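\documentclass[runningheads,11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{amsmath,amsfonts,amssymb,bm}

\newcommand{\bx}{\bm{x}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}
\title{Continuous-Time Best-Response Dynamics\\ with Time-Varying Rates in Tullock Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Best-Response Dynamics with Time-Varying Rates}
\institute{}
\maketitle

\begin{abstract}
We study continuous-time best-response dynamics in Tullock contests when each agent $i$ moves at her own time-varying rate $\eta_i(t)$. Earlier convergence results keep the ratios of the rates fixed. We assume only that the rates stay between two positive constants and satisfy $\dot\eta_i\le\lambda\eta_i^2$. For a class of convex costs that includes all linear and power costs, we find the exact threshold: the dynamics always converges to the equilibrium if $\lambda\le1$, and it can cycle for every $\lambda>1$. For arbitrary convex costs, we prove convergence for $\lambda\le6/7$. In both convergence results, if $\lambda<1$, an $\epsilon$-approximate equilibrium is reached in $O(\log(1/\epsilon))$ time.
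\end{abstract}

\section{Introduction}
In a Tullock contest~\cite{tullock}, agents produce costly outputs and divide a prize in proportion to them. The model is used for rent-seeking, research competition, and proof-of-work mining. With convex costs it has a unique equilibrium, and the value of this equilibrium as a prediction depends on whether myopic agents find it.

Elkind, Ghosh, and Goldberg~\cite{egg} showed that they do under continuous-time best-response (BR) dynamics. If all agents move towards their best responses at unit rate, they reach an $\epsilon$-approximate equilibrium in $O(\log(1/\epsilon))$ time. The same paper observes that arbitrary time-varying rates can produce cycles, and asks what happens between these two extremes. Ghosh~\cite{ghosh26} recently proved convergence for rates that differ across agents but are constant in time.

Agents rarely keep the same relative speeds, however. One miner may obtain a faster supply of hardware while another runs into delays. We therefore let agent $i$ move at a rate $\eta_i(t)$ that stays between two positive constants, whose ratio may be arbitrarily large. We allow her to slow down as abruptly as she likes, and limit only how quickly she speeds up:
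\[
\dot\eta_i\le\lambda\eta_i^2 .
\]
The parameter $\lambda\ge0$ does not depend on the unit of time, and constant rates satisfy the condition with $\lambda=0$. The value $\lambda=1$ has a simple meaning. An agent who kept her current velocity would reach her current best response at the date $t+1/\eta_i(t)$. The condition with $\lambda=1$ says that she never brings this date forward.

We show that $\lambda=1$ is the exact threshold for convergence when the costs are \emph{regular}, meaning that $zc_i''(z)$ is non-decreasing. This class contains linear costs, all positive combinations of powers $z^a$ with $a\ge1$, and all costs with convex marginal cost. For $\lambda\le1$, the dynamics converges with any number of non-homogeneous agents. For every $\lambda>1$, it can cycle with only two agents and linear costs. For arbitrary convex costs we prove convergence for $\lambda\le6/7$, so the threshold for that class lies between $6/7$ and $1$; we do not determine it exactly.

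Whenever our convergence result applies and $\lambda<1$, the time needed to reach an $\epsilon$-approximate equilibrium is at most $\ln(1/\epsilon)/((1-\lambda)\eta_{\min})+O(1)$, where $\eta_{\min}$ is the lower bound on the rates. For $\lambda=0$ the leading constant is optimal. The analysis also covers versions of continuous-time fictitious play in which the agents learn on different time scales.

\section{Related Work}\label{sec:related}
\cite{egg} proves convergence at equal rates by showing that the total regret of the agents is at most $e^{-t}$ times its initial value. The same potential was used for two-player zero-sum games in~\cite{hs06}. As noted in~\cite{egg}, this argument does not readily extend to unequal rates.

\cite[Theorem 5.3]{ghosh26} is the result closest to ours. It proves convergence for all constant rates, in a more general contest model that allows non-smooth costs, power impact functions, and concave valuations. That paper also gives convergence rates for many games, and we make no priority claim for the case of constant rates. It keeps the ratios of the rates fixed, and points out that convergence can fail when agents take turns. Its Lyapunov function is based on spherical inversion: it examines an agent's desired change in output as the total output and her share are scaled by a common factor.

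We borrow this family of curves for agents who are below their best response, and use a different construction for agents who are above it. With time-varying rates it is not enough for the potential to decrease. Each agent's part of it must decay quickly enough to pay for the growth of her rate, and our main work is to prove this with the best possible constant. The general plan of assigning a storage function to each agent and cancelling the interaction terms comes from the passivity approach to learning in games~\cite{fox}; see also~\cite{hs09}.

A different line of work studies discrete-time dynamics in which one agent at a time jumps to her best response. This dynamics converges for homogeneous agents and can cycle for non-homogeneous ones~\cite{ewerhart,gg23,ghosh23}. Such cycles can be imitated in continuous time by switching agents on and off~\cite{egg}. In our cycle, one rate is constant and the other varies by a factor of at most two.

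\section{Preliminaries}\label{sec:prelim}
There are $n\ge2$ agents. Agent $i$ produces an output $x_i\ge0$. We write $s=\sum_jx_j$, $s_{-i}=s-x_i$, and $p_i=x_i/s$. Her utility is
\[
u_i(x_i,s_{-i})=\frac{x_i}{x_i+s_{-i}}-c_i(x_i),
\]
where the prize is split equally if $s=0$. As in~\cite{egg}, each $c_i$ is twice differentiable and convex, with $c_i(0)=0$ and $c_i'(z)>0$ for $z>0$. If $c_i'(0)=0$, we do not need the second derivative to exist at $0$, so all powers $z^a$ with $a\ge1$ are allowed. We call $c_i$ \emph{regular} if $zc_i''(z)$ is non-decreasing on $(0,\infty)$. For a real number $a$, let $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

\subsection{Best-Response}
Fix an agent and drop her index. If the others produce $r>0$ in total, her utility is strictly concave in her output, and she has a unique best response $y=B(r)$. It is zero if $rc'(0)\ge1$. Otherwise it is positive, and the first-order condition and its derivative give
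\begin{equation}\label{eq:foc}
r=(y+r)^2c'(y),\qquad b:=B'(r)=\frac{y-r}{2r+(y+r)^3c''(y)} .
\end{equation}
Hence $B$ is locally Lipschitz on $(0,\infty)$, and, except at $r=1/c'(0)$,
\begin{equation}\label{eq:slope}
b\text{ lies between }0\text{ and }\frac{y-r}{2r};\qquad\text{in particular, }b\ge-\tfrac12 .
\end{equation}
Since $y^2c'(y)\le r$, setting $B(0)=0$ extends $B$ continuously.

Let $h>0$ be the solution of $4hc'(h)=1$. Then $B(r)>r$ for $0<r<h$, and $B(r)<r$ for $r>h$. So $B$ strictly increases on $[0,h]$, has maximum $B(h)=h$, and then strictly decreases for as long as it is positive.

\subsection{Continuous-Time Best-Response Dynamics}
Given positive, locally Lipschitz rates $\eta_i(t)$, the dynamics is
\begin{equation}\label{eq:dx}
\dot x_i=\eta_i(t)f_i(\bx),\qquad\text{where }f_i(\bx)=B_i(s_{-i})-x_i .
\end{equation}
\begin{definition}[Admissible Rates]
For $\lambda\ge0$, the rates are $\lambda$-admissible if they take values in some interval $[\eta_{\min},\eta_{\max}]\subset(0,\infty)$ and satisfy $\dot\eta_i\le\lambda\eta_i^2$ almost everywhere.
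\end{definition}
We assume throughout that at least two initial outputs are positive.\footnote{Other initial profiles need a convention for the response to zero. Under the convention of~\cite{egg}, and with rates bounded below, two outputs become positive in finite time. Our results apply from then on.} Because $\dot x_i\ge-\eta_ix_i$, a positive output stays positive, so $s_{-i}(t)>0$ for all $i$ and $t$. Also, $x_i(t)\le\max(x_i(0),h_i)$. Thus \eqref{eq:dx} has a unique solution for all $t\ge0$, and it is bounded.

\subsection{Equilibrium}
The contest has a unique pure-strategy Nash equilibrium $\bx^*$, and at least two of its outputs are positive~\cite{so,ch}. Consequently, the only zeros of $\bff=(f_1,\dots,f_n)$ are $\bx^*$ and $\bzero$.
\begin{definition}[Approximate Equilibrium]
The regret of agent $i$ is $V_i(\bx)=u_i(B_i(s_{-i}),s_{-i})-u_i(x_i,s_{-i})$. A profile is an $\epsilon$-approximate equilibrium if every agent has regret at most $\epsilon$.
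\end{definition}

\section{Convergence of Best-Response Dynamics with Time-Varying Rates}\label{sec:cont}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let the rates be $\lambda$-admissible. Suppose that either $\lambda\le1$ and all costs are regular, or $\lambda\le6/7$. Then $\bx(t)\to\bx^*$. If moreover $\lambda<1$, then for every $\epsilon\in(0,1)$ the profile $\bx(t)$ is an $\epsilon$-approximate equilibrium for all
\[
t\ge\frac{\ln(1/\epsilon)}{(1-\lambda)\eta_{\min}}+C,
\]
where $C$ depends on the contest, the rates, and $\bx(0)$, but not on $\epsilon$.
\end{theorem}

The next theorem shows that the threshold $1$ is exact, and that the time bound has the best possible leading constant when $\lambda=0$. Its proof is in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:tight}
(a) For every $\lambda>1$, there are a contest with two agents and linear costs, and $\lambda$-admissible rates, for which \eqref{eq:dx} has a non-constant periodic solution. The rate $\eta_1$ is constant and $\eta_2(t)\in[1,2]$.

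(b) There is a contest with linear costs in which, at constant rates, reaching an $\epsilon$-approximate equilibrium can take time $\ln(1/\epsilon)/\eta_{\min}-O(1)$.
\end{theorem}

We now construct the potential used to prove Theorem~\ref{thm:main}. Let
\[
w(\sigma)=\sigma^{-5/3}.
\]
Fix an agent with output $x$, and write $r=s-x$, $p=x/s$, $y=B(r)$, $f=y-x$, and $\zeta=x/s^2$. Define
\begin{align}
U&=\int_s^{1/\zeta}\big(B(\sigma-\zeta\sigma^2)-\zeta\sigma^2\big)^+\,w(\sigma)\,d\sigma,\label{eq:U}\\
L&=|I|+H(x),\quad I=\int_h^r\big(x-B(\rho)\big)^+\,w(x+\rho)\,d\rho,\quad H(x)=w(h)(x^2-h^2)^+,\label{eq:L}
\end{align}
where $1/\zeta=\infty$ if $x=0$.

The integral \eqref{eq:U} runs along the curve on which the total output is $\sigma$ and the agent's output is $\zeta\sigma^2$; these are the curves taken from~\cite{ghosh26}. Along this curve her marginal utility is $1/\sigma-\zeta-c'(\zeta\sigma^2)$, which strictly decreases in $\sigma$. So $U>0$ exactly when $f>0$. Since $B$ is unimodal with maximum $B(h)=h$, we have $L>0$ exactly when $f<0$. Restoring the indices, let
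\[
S_i=U_i+L_i,\qquad S=\sum_iS_i,\qquad W(t)=\sum_i\eta_i(t)S_i(\bx(t)).
\]
The function $W$ is our potential. The exponent $5/3$ balances the next two lemmas: the first needs $w$ to decrease quickly enough, and the second needs it to decrease slowly enough.

\subsection{Agents Below Their Best Response}
\begin{lemma}\label{lm:up}
There is a continuous function $E(x,s)>0$ on the set $\{x>0,\ f>0\}$ such that, whenever the agent's state is in this set,
\[
\eta\dot U\le w(s)\big(p\,(\dot s^+)^2-\dot x\dot s\big)-\eta^2(U+E).
\]
\end{lemma}
\begin{proof}
The integrand in \eqref{eq:U} is positive exactly for $\sigma<s_0$, where $s_0\in(s,1/\zeta)$ depends continuously on $\zeta$. In the coordinates $(\zeta,s)$, we have $\partial_sU=-fw(s)$ and $\partial_\zeta U=-P$, where
\[
P=\int_s^{s_0}\big(1+B'(\sigma-\zeta\sigma^2)\big)\sigma^{1/3}\,d\sigma>0 .
\]
The function $P$ is continuous even if $B'$ is not. Indeed, $B'$ is locally bounded, and outside an arbitrarily small neighborhood of $\sigma=1/(2\zeta)$ we can substitute $\rho=\sigma-\zeta\sigma^2$.

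Put $\theta=f/s$ and $A=s^{-4/3}P$. Using $\dot\zeta=(\dot x-2p\dot s)/s^2$ and $\dot x=\eta\theta s$, we get
\begin{align*}
\eta\dot U&=w(s)\big(-\dot x\dot s-\eta^2s^2A\theta+2p\,\eta sA\,\dot s\big)\\
&\le w(s)\big(p\,(\dot s^+)^2-\dot x\dot s\big)-\eta^2D,\qquad\text{where }D=s^{1/3}A(\theta-pA).
\end{align*}
The inequality uses $2\eta sA\dot s\le(\dot s^+)^2+(\eta sA)^2$. It remains to show that $E=D-U$ is positive.

Keep $\zeta$ fixed, regard all quantities as functions of $s\le s_0$, and let a prime denote $s\,\frac{d}{ds}$ for the rest of this proof. These functions are locally Lipschitz, and $\theta,A,U,D$ vanish at $s_0$. Except at finitely many points,
\begin{equation}\label{eq:odes}
p'=p,\qquad\theta'=b(1-2p)-2p-\theta,\qquad A'=-(1+b)-\tfrac43A,\qquad U'=-s^{1/3}\theta .
\end{equation}
Since $(y-r)/s=2p-1+\theta$, the bound \eqref{eq:slope} gives
\begin{equation}\label{eq:b}
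2b(1-p)\le(2p-1+\theta)^+ .
\end{equation}
It follows that $\big(s^{1/3}(\theta-pA)\big)'=s^{1/3}\big(b(1-p)-p-\frac23\theta\big)<0$. Hence
\begin{equation}\label{eq:pA}
pA<\theta\qquad\text{for }s<s_0 .
\end{equation}
From \eqref{eq:odes} and \eqref{eq:pA},
\[
-s^{-1/3}E'=A\big(2\theta-\tfrac43pA\big)-b(A-\theta)>\tfrac23\theta A-b(A-\theta).
\]
So it suffices to prove, at every point $s<s_0$ where $b$ exists, that
\begin{equation}\label{eq:key}
b(A-\theta)\le\tfrac23\theta A .
\end{equation}
Let $m=2p-1+\theta-2b(1-p)$. By \eqref{eq:slope}, $m\ge0$ when $y\ge r$, and $m\le0$ when $y\le r$. By \eqref{eq:odes},
\begin{equation}\label{eq:diff}
(A-\theta)'=m-\tfrac43A .
\end{equation}

\emph{Case 1: $b<0$.} Then $r>h$. As long as $r\ge h$ and $s<s_0$, we have $x<y\le r$, and so $dr/ds=1-2p>0$. Therefore $r>h$ and $m\le0$ on the rest of the curve up to $s_0$. Now \eqref{eq:diff} gives $A\ge\theta$, so the left side of \eqref{eq:key} is at most $0$.

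\emph{Case 2: $b\ge0$ and $p\le1/2$.} By \eqref{eq:pA} and \eqref{eq:b}, $b(A-\theta)\le b(1-p)A\le\theta A/2$.

\emph{Case 3: $p>1/2$.} On the rest of the curve up to $s_0$ we have $y\ge x>r$, so $b\ge0$ and $m\ge0$. Put
\[
\phi=\frac{\theta}{1+\theta},\qquad\gamma=(1-p)\phi,\qquad K=\theta-A+\tfrac43\gamma A .
\]
The identities $\theta'=-(1+b)-m$ and $2(1-p)(1+b)=1+\theta-m$ give
\[
\gamma'=-p\phi-\frac1{2(1+\theta)}+\frac{(2p-1)m}{2(1+\theta)^2},\qquad
\gamma A'=-\frac\theta2+\frac{\phi m}2-\frac43\gamma A .
\]
Combining these with \eqref{eq:diff},
\[
K'+\frac23K=-\frac23A\Big(\phi-\frac23\gamma\Big)-m\left(1-\frac23\Big(\phi+\frac{(2p-1)A}{(1+\theta)^2}\Big)\right).
\]
The right side is at most $0$, because $\gamma\le\phi$, $(2p-1)A\le pA\le\theta$, and $\phi+\theta/(1+\theta)^2<1$. Thus $s^{2/3}K$ is non-increasing. It vanishes at $s_0$, so $K\ge0$. Finally, \eqref{eq:b} gives $b\gamma\le\theta/2$, and hence $b(A-\theta)\le\frac43b\gamma A\le\frac23\theta A$.
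\qed\end{proof}

\subsection{Agents Above Their Best Response}
\begin{lemma}\label{lm:down}
At almost every time at which $f<0$,
\[
\eta\dot L\le w(s)\big(\mathbf 1_{\{p>1/2\}}(\dot s^-)^2-\dot x\dot s\big)-\kappa\eta^2L .
\]
Here $\kappa=1$ if $c$ is regular or $p\le1/2$, and $\kappa=\max\big(\frac67,\,1-\frac{5|f|}{3x}\big)$ otherwise.
\end{lemma}
\begin{proof}
Put $g=x-y>0$ and $G(\rho)=x-B(\rho)$, so that $G(r)=g$ and $\dot x=-\eta g$. Inside integrals with respect to $\rho$, the functions $w$ and $w'$ are evaluated at $x+\rho$.

The positive level sets of $B$ are finite, so $I$ is continuously differentiable in $(x,r)$ for $x>0$. At almost every time with $I=0$, both $I$ and $|I|$ have time derivative zero, so times with $r=h$ can be included in Case 1 below. Since $\dot x<0$, we may ignore times with $x=h$. If $x<h$, then $H=H'=0$. If $x>h$, then
\begin{equation}\label{eq:H}
\eta\dot H+\eta^2H=-\eta^2w(h)(g^2+h^2-y^2)\le-\eta^2w(h)g^2 .
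\end{equation}

\emph{Case 1: $r\ge h$.} Here $I=\int_{\rho_0}^rGw$ for some $\rho_0\in[h,r]$ with $G(\rho_0)=G_0:=(x-h)^+$. On this interval $0\le G'\le1/2$. Let $w_0=w(x+\rho_0)$. We have $\partial_rI=gw(s)$, and integration by parts gives
\[
\partial_xI=\int_{\rho_0}^r(w+Gw')=gw(s)+J,\qquad\text{where }J=\int_{\rho_0}^r(1-G')w-G_0w_0 .
\]
So $\eta\dot I=-w(s)\dot x\dot s-\eta^2gJ$. Next, $g-G-gG'\ge2G'(g-G)-gG'=\big(G(g-G)\big)'$. Integrating by parts again and using $w'<0$,
\[
gJ-I\ge\int_{\rho_0}^r\big(G(g-G)\big)'w-gG_0w_0\ge-G_0(2g-G_0)w_0 .
\]
This is $0$ if $x<h$, and at least $-w(h)g^2$ if $x>h$. Together with \eqref{eq:H}, it proves the claim with $\kappa=1$.

\emph{Case 2: $r<h$.} Then $x>y>r$, so $p>1/2$. Here $|I|=\int_r^{\rho_1}Gw$, where $\rho_1=h$ if $x>h$, and $\rho_1<h$ solves $B(\rho_1)=x$ if $x<h$. On this interval $0\le G\le g$. Differentiating,
\[
\eta\frac{d|I|}{dt}=w(s)\dot x\dot r-\eta^2gJ,\qquad\text{where now }J=\int_r^{\rho_1}(w+Gw') .
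\]
Because $\dot x<0$, we have $\dot x\dot r=\dot x\dot s-\dot x^2\le(\dot s^-)^2-\dot x\dot s$. If $x>h$, then $gJ-|I|\ge g^2\int_r^{\rho_1}w'\ge-w(h)g^2$, and \eqref{eq:H} again gives the claim with $\kappa=1$.

Now let $x<h$, so that $\rho_1<x$. We must show $gJ\ge\kappa|I|$. Put $q=g/x\in(0,1)$. Since $w'\ge-\frac5{3x}w$,
\begin{equation}\label{eq:ratio}
\frac{gJ}{|I|}\ge1+R-\frac53q,\qquad\text{where }R=\frac{\int_r^{\rho_1}(g-G)w}{\int_r^{\rho_1}Gw}\ge0 .
\end{equation}
This already gives the bound $1-\frac53q$.

\emph{Convex costs.} Let $\nu(\rho)=\int_0^\rho w(x+u)\,du$. Then
\[
\nu(\rho)\le(x+\rho)^{1/3}\int_0^\rho(x+u)^{-2}du=(x+\rho)^{-2/3}\rho/x .
\]
By \eqref{eq:slope}, on $(0,\rho_1]$ we therefore have
\[
\frac{2B'}{B}\le\frac1\rho-\frac1B\le\frac1\rho-\frac1{x+\rho}\le\frac{\nu'}{\nu}.
\]
So $B^2/\nu$ is non-increasing. With $v=\nu(\rho)/\nu(\rho_1)$, this gives $B\ge x\sqrt v$, and thus $G\le x\min(q,1-\sqrt v)$ on $[r,\rho_1]$. The last bound is non-increasing in $v$. Hence the $w$-weighted mean of $G$ on $[r,\rho_1]$ is at most
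\[
x\int_0^1\min(q,1-\sqrt v)\,dv=g\,\frac{3-3q+q^2}{3}.
\]
Therefore $1+R\ge3/(3-3q+q^2)$. This is at least $\frac67+\frac53q$, because on $[0,1]$
\[
63-(3-3q+q^2)(18+35q)=(q-0.38)^2(60.4-35q)+0.27824-0.042q>0 .
\]

\emph{Regular costs.} Let $\tau=\rho/B\in(0,1)$. By \eqref{eq:slope}, $\tau'\ge(1+\tau)/(2B)$, and by \eqref{eq:foc},
\[
(x+\rho)^{3/2}(B^2)'=\frac{2(x+\rho)^{3/2}(1-\tau)}{(1+\tau)^2}\cdot\frac1{2c'(B)+(1+\tau)Bc''(B)} .
\]
The second factor is non-increasing in $\rho$ by regularity. So is the first, because its logarithmic derivative is at most $\frac3{2x}-\frac{3\tau'}{1+\tau}\le\frac3{2x}-\frac3{2B}\le0$. Thus $B^2$ is a concave function of $\int_r^\rho(x+u)^{-3/2}du$. Rescale this variable to $v\in[0,1]$, and put $a=y/x=1-q$. Concavity gives $B/x\ge\sqrt{a^2+(1-a^2)v}$, and integrating gives
\[
\int_0^1G\,dv\le g\,\frac{1+2a}{3(1+a)},\qquad\int_0^1(g-G)\,dv\ge g\,\frac{2+a}{3(1+a)} .
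\]
The measure $w\,d\rho$ is proportional to $(x+\rho)^{-1/6}dv$. Since $0<\rho<x$, this density varies by a factor of at most $2^{1/6}<9/8$. Hence
\[
R\ge\frac89\cdot\frac{2+a}{1+2a}\ge\frac53(1-a),
\]
where the last step is equivalent to $30a^2-7a+1\ge0$, which holds for all $a$. By \eqref{eq:ratio}, $gJ\ge|I|$.
\qed\end{proof}

\subsection{Convergence of the Potential}
The next lemma relates $S$ to the distance from the equilibrium. Its proof is in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lm:S}
(a) The function $S$ is continuous on $\bR_{\ge0}^n\setminus\{\bzero\}$, vanishes only at $\bx^*$, and tends to infinity as $\bx\to\bzero$.

(b) Near $\bx^*$, we have $\|\bff(\bx)\|^2=O(S(\bx))$ and $\|\bx-\bx^*\|=O(\|\bff(\bx)\|)$.
\end{lemma}

\begin{proof}[Theorem~\ref{thm:main}]
Each $S_i(\bx(t))$ is continuous in $t$. It is locally Lipschitz except possibly at the single time at which $x_i$ leaves zero, so we may integrate bounds on its derivative. While $x_i=0$ on a time interval, we have $f_i=0$. At almost every time with $f_i=0$, the function $S_i$ is at its minimum, so $\dot S_i=\dot x_i=0$.

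We add the inequalities of Lemmas~\ref{lm:up} and~\ref{lm:down} over all agents. The shares sum to $1$, and at most one of them exceeds $1/2$. So the terms multiplying $w(s)$ sum to at most $(\dot s^+)^2+(\dot s^-)^2-\dot s^2=0$. Thus, almost everywhere,
\begin{equation}\label{eq:dW}
\dot W\le\sum_i(\dot\eta_i-\kappa_i\eta_i^2)S_i-\sum_{i:\,x_i>0,\,f_i>0}\eta_i^2E_i .
\end{equation}
Here $\kappa_i$ is given by Lemma~\ref{lm:down} if $f_i<0$, and $\kappa_i=1$ otherwise. Under either hypothesis of the theorem, $\kappa_i\ge\lambda$. Hence $W$ is non-increasing, and the second sum in \eqref{eq:dW} is integrable over $[0,\infty)$.

\paragraph{Convergence}
Since $S\le W(0)/\eta_{\min}$, Lemma~\ref{lm:S}(a) confines the trajectory to a compact set $\mathcal K$ that does not contain $\bzero$. Take any sequence $t_k\to\infty$. Along a subsequence, the shifted trajectories $\bx(t_k+\cdot)$ converge locally uniformly to some $\bxi:\bR\to\mathcal K$, and the shifted rates converge weakly on bounded intervals. So $\dot\xi_i=\tilde\eta_i(t)f_i(\bxi)$ with $\tilde\eta_i(t)\in[\eta_{\min},\eta_{\max}]$.

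Suppose $f_i(\bxi(t))>0$ for some $i$ and $t$. Then $\xi_i$ and $f_i(\bxi)$ are both positive on a non-degenerate compact interval. On this interval $E_i$ is bounded away from zero, and the same holds along $\bx(t_k+\cdot)$ for all large $k$. This contradicts integrability.

Hence every $f_i(\bxi)$ is non-positive. Each $\xi_i$ is then non-increasing and bounded, and $\int_\bR|f_i(\bxi)|\,dt<\infty$. So $\bxi$ has limits at $\pm\infty$, and both are zeros of $\bff$ in $\mathcal K$. Both limits equal $\bx^*$, and monotonicity gives $\bxi\equiv\bx^*$. As the sequence $t_k$ was arbitrary, $\bx(t)\to\bx^*$ and $W(t)\to0$.

\paragraph{Rate of Convergence}
Let $\lambda<1$. An agent with $\kappa_i<1$ has $x_i>s/2$, so $\kappa_i\ge1-\frac{10}3|f_i|/s$. By Lemma~\ref{lm:S}(b), there is a constant $C_1$ such that $\kappa_i\ge1-C_1\sqrt W$ for all $i$ and all large $t$. For large $t$, \eqref{eq:dW} therefore gives
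\[
\dot W\le-\eta_{\min}\big(1-\lambda-C_1\sqrt W\big)W .
\]
Since $W\to0$, it decays exponentially, so $\int_0^\infty\sqrt W\,dt<\infty$. Integrating the inequality again gives $W(t)=O(e^{-(1-\lambda)\eta_{\min}t})$.

It remains to bound the regrets. Let $M_i(\bx)=s_{-i}/s^2-c_i'(x_i)$ be the marginal utility of agent $i$. By concavity, $V_i\le|f_i||M_i|$. If $M_i(\bx^*)=0$, then $x_i^*>0$ or $c_i'(0)>0$, so $M_i$ is differentiable at $\bx^*$. Lemma~\ref{lm:S}(b) then gives $V_i=O(\|\bff\|^2)=O(W)$. If instead $M_i(\bx^*)<0$, then $x_i^*=0$ and her best response is zero for all large $t$. In that case $V_i\le c_i(x_i)=O(e^{-\eta_{\min}t})$. So every regret is $O(e^{-(1-\lambda)\eta_{\min}t})$, which gives the stated time bound.
\qed\end{proof}

\section{Vanishing Rates and Fictitious Play}\label{sec:vanish}
Under \eqref{eq:dx}, $x_i(t)$ is a weighted average of agent $i$'s initial output and her past best responses. The rates $\eta_i(t)=1/(1+t)$ give continuous-time fictitious play. Inequality \eqref{eq:dW} was derived without using any bounds on the rates, so it also applies when the rates vanish on different time scales.

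\begin{corollary}
Let the costs be convex, and let $\eta_i(t)=a_i(1+t)^{-\alpha_i}$ with arbitrary $a_i>0$ and $\alpha_i\in[0,1]$. Then $\bx(t)\to\bx^*$.
\end{corollary}
\begin{proof}
Let $j$ be an agent whose rate is smallest for all large $t$. For large $t$, she also minimizes $\frac{\alpha_i}{1+t}+\frac67\eta_i$ over $i$. So \eqref{eq:dW} gives $\dot W\le(\dot\eta_j/\eta_j-\frac67\eta_j)W$, that is,
\[
\frac d{dt}\Big(\frac W{\eta_j}\Big)\le-\frac67\eta_j\cdot\frac W{\eta_j}.
\]
Since $\int_0^\infty\eta_j\,dt=\infty$, we get $S\le W/\eta_j\to0$. The trajectory is bounded, so Lemma~\ref{lm:S}(a) completes the proof.
\qed\end{proof}

\begin{remark}
The lower bound on the rates in Theorem~\ref{thm:main} cannot simply be replaced by $\int_0^\infty\eta_i\,dt=\infty$. Take the periodic solution from Theorem~\ref{thm:tight}(a), and let $u(t)=\ln(1+2\lambda t)/(2\lambda)$. Then $\bx(u(t))$ solves \eqref{eq:dx} with the rates $\eta_i(u)e^{-2\lambda u}$. These rates are non-increasing and have infinite integrals, yet the trajectory cycles.
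\end{remark}

\section{Conclusion and Future Research}
For regular costs, continuous BR dynamics converges as long as the rates stay between positive constants and no agent brings forward the date $t+1/\eta_i(t)$. The constant in this condition cannot be relaxed.

The main remaining question is global convergence for non-regular costs when $6/7<\lambda\le1$. We conjecture that the threshold is again $1$. Our proof loses only in Case 2 of Lemma~\ref{lm:down}, when an agent who produces more than half of the total output is above her best response, and this loss vanishes near the equilibrium. It would also be useful to bound the additive constant in Theorem~\ref{thm:main} explicitly, and to find the rate of convergence at $\lambda=1$.

\appendix
\section{Omitted Proofs}\label{app:proofs}
\subsection{Proof of Theorem~\ref{thm:tight}}
\begin{proof}
(a) For small $\delta>0$, take $c_1(z)=\delta^3z$, $c_2(z)=z$, and $\eta_1\equiv\delta$. Write $x_1=1+\delta X$ and $x_2=\delta^3Y$. For bounded $X,Y$ and small $\delta$, the dynamics is
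\[
\dot X=\sqrt Y-1-\delta X-\delta^3Y,\qquad
\dot Y=\eta_2\big(\delta^{-3}(\sqrt{x_1}-x_1)^+-Y\big).
\]
Fix $Y_0>1$ so close to $1$ that $\int_0^{1/(2\lambda)}(\sqrt{Y_0}\,e^{-t/2}-1)\,dt<0$. We start at $(X,Y)=(0,Y_0)$ and follow two phases, which depend on a parameter $\mu\in[0,\lambda]$. Let $\Phi(Y)=\int_1^Y(\sqrt v-1)\,dv$. This function is strictly convex and has its minimum at $1$.

\emph{Phase 1: $X>0$.} Set $\eta_2=1/(1-\mu t)$, so that $\dot\eta_2=\mu\eta_2^2$. In the limit $\delta=0$, the system is $\dot X=\sqrt Y-1$, $\dot Y=-\eta_2Y$. Here $X$ is strictly concave, $\dot X(0)>0$, and $Y\le Y_0e^{-t}$. By the choice of $Y_0$, the variable $X$ returns to zero at a time $T<1/(2\lambda)$, with $\dot X(T)<0$. So $Y_1=Y(T)\in(0,1)$, and $\eta_2\in[1,2]$ during this phase. Since $\ddot Y=(1-\mu)\eta_2^2Y$, integration by parts gives
\begin{equation}\label{eq:gain}
\Phi(Y_1)-\Phi(Y_0)=\int_0^T\dot X\dot Y\,dt=(\mu-1)\int_0^TX\eta_2^2Y\,dt .
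\end{equation}

\emph{Phase 2: $X<0$.} Decrease $\eta_2$ linearly to $1$ during the first $\delta^2$ units of time, and then keep it at $1$. Put $Z=X/\delta$ and $u=(t-T)/\delta$. On compact sets,
\[
\frac{dZ}{du}=\sqrt Y-1+O(\delta^2),\qquad\frac{dY}{du}=\eta_2\Big(-\frac Z2+O(\delta)\Big),
\]
with $\eta_2=1$ for $u\ge\delta$. The limit system conserves $\Phi(Y)+Z^2/4$. Starting from $(Z,Y)=(0,Y_1)$, it follows a compact arc without rest points. It returns to $Z=0$ transversally, at the value $Y_2>1$ with $\Phi(Y_2)=\Phi(Y_1)$. By \eqref{eq:gain}, $Y_2-Y_0$ has the sign of $\mu-1$.

All crossings are transversal. So, for small $\delta>0$, both phases end in the actual system as well, and the final value $Y_2(\mu,\delta)$ is continuous in $\mu$. As $\delta\to0$, it converges to $Y_2$ uniformly on $[0,\lambda]$. Hence $Y_2(0,\delta)<Y_0<Y_2(\lambda,\delta)$ for small $\delta$, and some $\mu\in(0,\lambda)$ gives $Y_2(\mu,\delta)=Y_0$. For this $\mu$, both the profile and $\eta_2$ return to their initial values. Repeating the two phases gives a non-constant periodic solution with $\lambda$-admissible rates.

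(b) Take $c_1(z)=c_2(z)=z/4$ and $c_3(z)=z$, so that $\bx^*=(1,1,0)$. Use constant rates with $\eta_3=\eta_{\min}$, and start from $(1,1,1)$. Then $x_3(t)\ge e^{-\eta_{\min}t}$. By deviating to zero, agent 3 gains $x_3(1-1/s)$. Since $s(t)\to2$, we have $V_3\ge e^{-\eta_{\min}t}/3$ for all large $t$. On any bounded time interval, the trajectory stays away from $\bx^*$, so the maximum regret is bounded away from zero. The claim follows.
\qed\end{proof}

\subsection{Proof of Lemma~\ref{lm:S}}
\begin{proof}
(a) Continuity follows from dominated convergence, since $B$ is bounded and continuous and $w$ is integrable at infinity. We have $S_i=0$ exactly when $f_i=0$, so $\bx^*$ is the only zero.

For small $s$, choose an agent with $p\le1/2$. For $\sigma\in[s,3s/2]$, the quantity $\rho=\sigma-\zeta\sigma^2$ lies in $[s/4,h]$. Since $c'(B(\rho))\le c'(h)=1/(4h)$, \eqref{eq:foc} gives $B(\rho)+\rho\ge2\sqrt{h\rho}\ge\sqrt{hs}$. Therefore
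\[
U\ge\frac s2\Big(\sqrt{hs}-\frac{3s}2\Big)\Big(\frac{3s}2\Big)^{-5/3},
\]
which tends to infinity as $s\to0$.

(b) Near $\bx^*$, every $s_{-i}$ is bounded away from zero. So the relevant slopes of $B_i$ are bounded, and the relevant values of $w$ are bounded below.

If $f>0$, the function $B(\sigma-\zeta\sigma^2)-\zeta\sigma^2$ equals $f$ at $\sigma=s$. It stays above $f/2$ on an interval of length $\Omega(f)$, so $U=\Omega(f^2)$. If $f<0$ and $x-h\ge|f|/2$, then $H=\Omega(|f|)$. If $f<0$ and $x-h<|f|/2$, then $x-B(\rho)$ falls from $|f|$ to below $|f|/2$ as $\rho$ moves from $r$ to $h$, so $|I|=\Omega(f^2)$. This proves the first estimate.

For the second, put $d_i=x_i-x_i^*$ and $\Delta=\sum_id_i$. Write $B_i(s_{-i})-x_i^*=\beta_i(\Delta-d_i)$, where $\beta_i$ is the secant slope of $B_i$, taken to be $0$ if $\Delta=d_i$. Then
\[
d_i=\frac{\beta_i}{1+\beta_i}\Delta-\frac{f_i}{1+\beta_i}.
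\]
By \eqref{eq:slope}, $\beta_i\ge-1/2$, and $\beta_i/(1+\beta_i)\le(2p_i^*-1)^++o(1)$ as $\bx\to\bx^*$. At most one equilibrium share exceeds $1/2$, and all are less than $1$. So $\sum_i\beta_i/(1+\beta_i)$ is at most a constant less than $1$ near $\bx^*$. Summing over $i$ gives $|\Delta|=O(\|\bff\|)$, and hence $|d_i|=O(\|\bff\|)$ for every $i$.
\qed\end{proof}

\end{document}
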